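# Many bodies and the exchange of real quanta

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ relativistic point masses in three dimensions which interact only through massless quanta bouncing elastically within each pair. We prove that exact motions of this system exist and converge to those of the $N$-body Coulomb problem. The velocity error is $O(1/c)$, uniformly in time for scattering orbits. With $K$ evenly spaced quanta per pair we also obtain the first relativistic correction, with error $O(1/c^3+1/cK)$. It is the Darwin Lagrangian plus one term of Weber's type, with no adjustable coefficient. Elastic exchange therefore produces magnetism, but its force between closed currents is one third of Ampère's.

## I. INTRODUCTION

Can the force between charges be the recoil from real particles that pass between them? De Souza (*Classical Fields and the Quantum concept*, 1996) held two charges at a distance $r$ and let a photon travel back and forth with frequency $f=c/2r$. Imposing $E=hf$, he found the force $hc/2r^2$.

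Later work let the bodies move. De Souza (arXiv:1212.1324) chose a law of kicks to fit Newton's force in radial motion, and Lancaster et al. (arXiv:1509.02885) studied the exchange of small massive particles. Malyshev (arXiv:1605.04398) prescribed a recurrence for one body facing a fixed centre and proved convergence to Coulomb motion, with error $O(1/c)$ on bounded time intervals. He conjectured an extension to any dimension and any number of particles. Artigue (arXiv:1808.10547, 2504.00166) obtained attraction from mediators of negative energy. The closest work is that of Ee, Kim and Lee (arXiv:2609.06917). They solve the elastic problem of two masses and one massless mediator in closed form, and show that the mediator's energy times a suitable separation is exactly constant.

All these results concern one pair moving on a line. Two difficulties arise for many bodies in space. A quantum must be aimed at a partner that other quanta deflect while it is in flight, so it is not evident that any motion exists. These deflections also spoil the constancy of energy times separation, on which the inverse-square law rests.

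We overcome both difficulties in Theorem 1, which gives the extension that Malyshev asked for, in the elastic model. Theorem 2 then goes beyond the Coulomb law and determines all forces of order $1/c^2$. Neither result assumes $E=hf$.

## II. The exchange rules and the aiming problem

Fix masses $m_i>0$ and real couplings $\alpha_{ij}=\alpha_{ji}$, for example $q_iq_j$ or $-Gm_im_j$. Each pair with $\alpha_{ij}\neq0$ owns $K\ge1$ quanta, whose energies have the sign of $\alpha_{ij}$. We put $\epsilon=1/c$ and take $c$ large. No constant $C$, and no $O(\cdot)$ estimate, depends on $c$ or $K$. We drop the pair indices when one pair is under discussion.

The rules are these.

1. Body $i$ has position $\mathbf X_i(t)$, four-momentum $p_i$ and velocity $c\,\mathbf p_i/p_i^0$. Initially $p_i^2=m_i^2c^2$. The four-momentum changes only at bounces.

2. A quantum of the pair $ij$ follows a zigzag of straight legs at speed $c$, bouncing alternately on $i$ and $j$ and ignoring everything else. Its $k$-th leg lasts from $t_k$ to $t_{k+1}$. It has length $L_k$, direction $\mathbf e_k$ and four-momentum $Q_k=\epsilon E_k(1,\mathbf e_k)$.

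3. At a bounce $\beta$, occurring at time $t_k$, the body receives $\Delta_\beta=Q_{k-1}-Q_k$. The bounce is elastic:
$$\Delta_\beta\cdot w_\beta=0,\qquad w_\beta=p_i(0)+\sum_{\beta'}\theta_{\beta\beta'}\Delta_{\beta'} .\tag{1}$$
The sum runs over the bounces on the same body. The weights lie in $[0,1]$, satisfy $\theta_{\beta\beta'}+\theta_{\beta'\beta}=1$, and equal $1$ if $\beta'$ is earlier than $\beta$.

These rules are Lorentz covariant, and they have the following consequences.

- The rest masses are preserved. If a body with momentum $p$ receives a total $\Delta$ at one event, summing (1) over the bounces there gives $2p\cdot\Delta+\Delta^2=0$. For a lone bounce, (1) says only this. The weights matter only for simultaneous bounces, whose outcome the conservation laws leave open.

- Total energy, momentum and angular momentum are exactly conserved, since four-momentum is balanced at each vertex and is parallel to each segment.

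- Put $d_k(\mathbf W)=1-\epsilon\,\mathbf e_k\cdot\mathbf W$, and let $\mathbf W_k=c\,\mathbf w_\beta/w_\beta^0$ for the bounce at $t_k$. Then (1) is the law of reflection from a mirror moving with velocity $\mathbf W_k$:
$$E_k\,d_k(\mathbf W_k)=E_{k-1}\,d_{k-1}(\mathbf W_k).\tag{2}$$

- The direction $\mathbf e_k$ depends on where the partner will be when the quantum arrives. As in Wheeler–Feynman electrodynamics, the present is thus tied to the near future.

The *initial data* are the momenta $p_i(0)$, the worldlines for $t\le0$, and, for each quantum, the emission event and energy $E_0$ of the leg in flight, with $t_0\le0<t_1$. A *history* on $[0,T)$ is a system of worldlines and zigzags that obeys the rules for $0\le t<T$. If $T$ is finite, the worldlines are continued beyond $T$ only as targets for the last legs. A history is *slow* if all the velocities $\dot{\mathbf X}_i$ and $\mathbf W_k$ are bounded by a fixed number $v_*$.

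## III. The Coulomb law and the meaning of superposition

Let $\mathbf x_i(t)$, for $0\le t<T\le\infty$, solve
$$m_i\ddot{\mathbf x}_i=\mathbf f_i(\mathbf x)=\sum_{j\ne i}\alpha_{ij}\frac{\mathbf x_i-\mathbf x_j}{|\mathbf x_i-\mathbf x_j|^3},\qquad |\mathbf x_i-\mathbf x_j|\ge\kappa(1+t),\tag{3}$$
for some $\kappa>0$. This covers every collision-free motion on a compact time interval. With $T=\infty$ it covers every collision-free motion with distinct limiting velocities. The accelerations are integrable, so we can fix $v_*>1+\sup|\dot{\mathbf x}_i|$.

**Theorem 1.** *Take initial data with the positions and velocities of $\mathbf x$ at $t=0$, with past speeds at most $v_*$, and with*
$$E_0\,|\mathbf x_i(0)-\mathbf x_j(0)|=\frac{\alpha_{ij}}K\,(1+O(\epsilon))$$
*for each quantum. For all large $c$ and every $K$, a slow history on $[0,T)$ exists. Every such history satisfies*
$$|\dot{\mathbf X}_i-\dot{\mathbf x}_i|\le C/c,\qquad |\mathbf X_i-\mathbf x_i|\le Ct/c\qquad(0\le t<T).\tag{4}$$

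If $T$ is finite, continue the curves $\mathbf x_i$ beyond $T$ by a slow uniform dilation, and decrease $\kappa$ so that the separation bound holds for all $t\ge0$. Put $\delta=\min(1,\kappa/4)$. We first prove an estimate under a provisional hypothesis.

**Lemma.** *Consider worldlines and zigzags with these initial data and with all velocities bounded by $v_*$. Suppose that the rules hold and that $|\dot{\mathbf X}_i-\dot{\mathbf x}_i|\le\delta$ on $[0,t_*)$, where $t_*\le T$. Then (4) holds on $[0,t_*)$, and every leg that starts before $t_*$ has*
$$E_kL_k=\frac\alpha K\,(1+O(\epsilon)).\tag{5}$$
*The constants do not depend on $t_*$.*

*Proof.* On $[0,t_*)$ the distance $r$ within any pair satisfies $\kappa(1+t)/2\le r\le C(1+t)$. For a leg from body $a$ to body $b$, the speed bound gives
$$|L_k\mathbf e_k-(\mathbf X_b-\mathbf X_a)(t)|\le\epsilon v_*L_k\qquad(t_k\le t\le t_{k+1}).\tag{6}$$
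With (2), this shows that $\mathbf e_k=-\mathbf e_{k-1}+O(\epsilon)$, and that $L_k/L_{k-1}$ and $E_k/E_{k-1}$ are $1+O(\epsilon)$. There are of order $c$ bounces per unit time, so we must show that these changes do not accumulate in $E_kL_k$.

For $k\ge1$ define
$$I_k=E_kL_k\,d_k(\mathbf W_k)\,d_k(\mathbf W_{k+1}).$$
This is a many-body counterpart of the invariant of Artigue and of Ee, Kim and Lee.

Let $\mathbf U$ be the mean velocity, over $[t_{k-1},t_{k+1}]$, of the body that the quantum visits at both these times. The null vectors $\ell=L_{k-1}(1,\mathbf e_{k-1})$ and $\ell'=L_k(1,\mathbf e_k)$ have a sum parallel to $(1,\epsilon\mathbf U)$. Since $\ell\cdot(\ell+\ell')=\ell'\cdot(\ell+\ell')$, we have $L_{k-1}d_{k-1}(\mathbf U)=L_kd_k(\mathbf U)$. Together with (2), this gives the exact identity
$$\frac{I_k}{I_{k-1}}=\frac{d_k(\mathbf W_{k+1})}{d_k(\mathbf U)}\;\frac{d_{k-1}(\mathbf U)}{d_{k-1}(\mathbf W_{k-1})}.\tag{7}$$

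We prove (5) by induction over the bounce times. Assume that $|E_kL_k|\le2|\alpha|/K$ for all legs, of all quanta, that start before some time $t<t_*$. The components of a kick are bounded by $J_k=\epsilon(|E_{k-1}|+|E_k|)$. Since $t_{k+1}-t_k=\epsilon L_k$, the bounces before $t$ satisfy
$$J_k\le\frac{C\epsilon}{K(1+t_k)}\le\frac CK\int_{t_k}^{t_{k+1}}\frac{ds}{(1+s)^2}.\tag{8}$$
Hence the sum of all the $J$'s before $t$ is at most $C$, and their sum at any one vertex is $O(\epsilon)$.

If $t_{k+1}<t$, then $|\mathbf W_{k\pm1}-\mathbf U|$ is at most $C$ times the sum of the $J$'s that this body receives, from all quanta, during $[t_{k-1},t_{k+1}]$. A given kick belongs to at most two of these intervals. Taking logarithms in (7) and summing, we obtain
$$|\ln(I_k/I_1)|\le C\epsilon\sum J\le C\epsilon .$$
A leg $k\ge3$ that starts at time $t$ has $E_kL_k=I_{k-2}(1+O(\epsilon))$, so it obeys (5). For $k\le2$, (5) follows directly from the initial data. This closes the induction when $c$ is large.

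Let $\mathbf n$ be the unit vector from $a$ to its partner. By (5) and (6), a bounce on $a$ at $t_k$ has
$$\boldsymbol\Delta=-\frac{2\epsilon\alpha}{Kr}(\mathbf n+O(\epsilon)),\qquad t_{k+2}-t_k=2\epsilon r\,(1+O(\epsilon)).$$
Therefore, if $t_{k+2}<t_*$,
$$\boldsymbol\Delta=\frac1K\int_{t_k}^{t_{k+2}}\Big[-\frac{\alpha\mathbf n}{r^2}+O\Big(\frac{\epsilon}{(1+s)^2}\Big)\Big]ds .$$
The incomplete round trips at the two ends of $[0,t]$ contribute $O(\epsilon/K)$ per quantum. We sum over the quanta and use $\mathbf p_i=m_i\dot{\mathbf X}_i+O(\epsilon^2)$ to find
$$m_i(\dot{\mathbf X}_i-\dot{\mathbf x}_i)(t)=\int_0^t[\mathbf f_i(\mathbf X)-\mathbf f_i(\mathbf x)]\,ds+O(\epsilon).$$
Let $\eta(t)$ be the supremum of the velocity errors up to time $t$. The integrand is at most $C|\mathbf X-\mathbf x|/(1+s)^3\le C\eta(s)/(1+s)^2$. Gronwall's inequality gives $\eta\le C\epsilon$, which is (4). ∎

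*Proof of Theorem 1.* In any slow history the hypothesis of the Lemma persists up to $T$. Indeed, if it holds up to $t_*<T$, the velocity error just before $t_*$ is $O(\epsilon)$. By (2) and (5), the kicks at $t_*$ add only $O(\epsilon)$, so the error stays below $\delta$ a little longer. This proves (4).

For existence we use the theorem of Fan (Proc. Natl. Acad. Sci. USA 38, 121) and Glicksberg (Proc. AMS 3, 170). It states that a correspondence from a nonempty compact convex subset of a locally convex Hausdorff space to itself has a fixed point, provided that its graph is closed and its values are nonempty and convex.

Let $\mathcal X$ be the set of worldlines with the given past for which each $\mathbf X_i-\mathbf x_i$ is $\delta$-Lipschitz on $t\ge0$. It is convex, and compact under locally uniform convergence. Each $\mathbf X\in\mathcal X$ determines all the zigzags, because a future light cone meets such a worldline exactly once. The $t_k$ and $\mathbf e_k$ are continuous in $\mathbf X$, and each leg lasts at least $\kappa\epsilon/4$.

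Let $\mathcal W$ be the product, over all bounces, of balls of radius $v_*$. Let $\Theta$ be the set of weights in $[0,1]$ with $\theta_{\beta\beta'}+\theta_{\beta'\beta}=1$, and with $\theta_{\beta\beta'}=0$ whenever $\beta'$ is later than $\beta$ for every $\mathbf X\in\mathcal X$. Both sets are convex and compact in the product topology. For $\theta\in\Theta$ the sum in (1) has a fixed finite range.

Given $(\mathbf X,\mathbf W,\theta)\in\mathcal X\times\mathcal W\times\Theta$, compute the energies from (2), and then the kicks, the momenta $p_i(t)$ and the vectors $w_\beta$. Define the image as follows.

- $\mathbf X_i'$ has the given past. Its velocity at $t>0$ is the projection of $c\,\mathbf p_i/\sqrt{m_i^2c^2+|\mathbf p_i|^2}$ onto the ball of radius $\delta$ about $\dot{\mathbf x}_i(t)$.
- $\mathbf W'_\beta$ is the projection of $c\,\mathbf w_\beta/\max(w_\beta^0,\,m_ic/2)$ onto the ball of radius $v_*$.
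- $\theta'$ is any set of weights allowed by rule 3 for the bounce times of $\mathbf X$.

The first component is continuous by dominated convergence, and the second is continuous. The third has nonempty convex values, and its graph is closed because a strict ordering of two times survives small perturbations. Hence there is a fixed point.

It remains to show that the cutoffs do nothing before $T$. Suppose that they are inactive on $[0,t_*)$, with $t_*<T$, so that the rules hold there. By the Lemma, the velocity just before $t_*$ is $\dot{\mathbf x}_i+O(\epsilon)$, and the kicks at $t_*$ total $O(\epsilon)$. Every bounce at $t_*$ therefore has $w_\beta^0>m_ic/2$ and $|c\,\mathbf w_\beta/w^0_\beta|<v_*$. So (1) holds at $t_*$, and the mass is preserved. The new velocity is again $\dot{\mathbf x}_i+O(\epsilon)$, and the cutoffs remain inactive beyond $t_*$. The fixed point is thus a slow history on $[0,T)$. ∎

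Superposition holds because third bodies enter (7) only through the velocity changes they cause, divided by $c$. By (5), the quanta of a pair carry its potential energy $\alpha/r$. Each has $E\simeq(2\alpha/Kc)f$, so the proportionality that de Souza assumed is maintained by the collisions themselves. The proof works in every dimension, always with the exponent $2$ in the force.

## IV. The light clock and the velocity-dependent force

To reach the next order we first let the quanta run between smooth, collision-free curves $\mathbf z_i(t)$ on a compact time interval. The derivatives of these curves are assumed bounded uniformly in $c$. A *reference zigzag* is a zigzag on them whose energies obey (2), with $\mathbf W_k$ the velocity of the curve at $t_k$.

For the pair $ij$ put
$$\mathbf R=\mathbf z_j-\mathbf z_i=r\mathbf n,\quad \mathbf v_i=\dot{\mathbf z}_i,\quad \mathbf a_i=\ddot{\mathbf z}_i,\quad u_i=\mathbf n\cdot\mathbf v_i,\quad \mathbf V=\tfrac12(\mathbf v_i+\mathbf v_j).$$
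The mark $\perp$ denotes the part orthogonal to $\mathbf n$.

We count the bounces with a phase, as Moore did for a one-dimensional cavity (J. Math. Phys. 11, 2679; for two moving mirrors see Dalvit and Mazzitelli, quant-ph/9810092). Define
$$S=(\mathbf n\cdot\mathbf V)^2+\tfrac12|\mathbf V^\perp|^2+\frac r8\,\mathbf n\cdot\ddot{\mathbf R}+\frac{r^3}{24}\frac{d^2}{dt^2}\frac1r,$$
$$\phi_{i,j}(t)=c\int_0^t\frac{1-\epsilon^2S}{r}\,ds\pm\frac\epsilon2\,\mathbf n\cdot\mathbf V,\qquad \nu_a=\epsilon\dot\phi_a ,$$
with the upper sign for $i$.

Consider a leg of length $L$ from $i$ to $j$. Expansion about its middle time gives
$$L=\big|\mathbf R+\epsilon L\mathbf V+\tfrac18\epsilon^2L^2\ddot{\mathbf R}\big|+O(\epsilon^3)
=r\Big[1+\epsilon\,\mathbf n\cdot\mathbf V+\epsilon^2S-\frac{\epsilon^2r^3}{24}\frac{d^2}{dt^2}\frac1r\Big]+O(\epsilon^3).$$
Over this leg, the integral in $\phi$ increases by
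$$\frac Lr(1-\epsilon^2S)+\frac{\epsilon^2r^3}{24}\frac{d^2}{dt^2}\frac1r+O(\epsilon^3)=1+\epsilon\,\mathbf n\cdot\mathbf V+O(\epsilon^3).$$
The remaining terms of $\phi_j$ and $\phi_i$ contribute $-\epsilon\,\mathbf n\cdot\mathbf V+O(\epsilon^3)$ to the difference. The definitions are symmetric under $i\leftrightarrow j$. Hence every leg from $a$ at time $t$ to $b$ at time $t'$ satisfies
$$\phi_b(t')-\phi_a(t)=1+O(\epsilon^3),\qquad \nu_b(t')\frac{dt'}{dt}=\nu_a(t)\,(1+O(\epsilon^4)).\tag{9}$$
The second relation is the derivative of the first, whose Taylor remainder is smooth in $t$.

Let $G_k$ be the common value of the two sides of (2). Differentiating the light-cone condition gives
$$\frac{dt'}{dt}=\frac{d_k(\mathbf W_k)}{d_k(\mathbf W_{k+1})}=\frac{G_k}{G_{k+1}}.$$
This is Einstein's observation that the energy of light changes as its frequency does. By (9), $G_k/\nu_a(t_k)$ is constant over $O(c)$ legs, up to a factor $1+O(\epsilon^3)$.

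For each pair $i<j$, choose the $K$ reference zigzags that leave $i$ when
$$\phi_i=\phi_i(0)-2s/K,\qquad s=0,\dots,K-1,$$
with $G=\alpha\nu_i/K$ at those moments. We call them *evenly spaced*. By (9), the phases of their bounces on a body $a$ lie within $O(\epsilon^2)$ of the successive points of a lattice of spacing $2/K$. The number of these bounces in $(0,t]$ is therefore
$$\tfrac K2[\phi_a(t)-\phi_a(0)]+O(1+K\epsilon^2).\tag{10}$$

Let $\mathbf m_\pm$ be the unit vectors from $\mathbf z_i(t)$ to the advanced and retarded positions of $j$. A quantum arrives along $-\mathbf m_-$ and leaves along $\mathbf m_+$. Its kick is
$$\boldsymbol\Delta=-\frac{\epsilon\alpha\nu_i}{K}\,\mathbf A_i\,(1+O(\epsilon^3)),\qquad
\mathbf A_i=\sum_\pm\frac{\mathbf m_\pm}{1\mp\epsilon\,\mathbf m_\pm\cdot\mathbf v_i}.\tag{11}$$
The function $\epsilon\alpha\nu_i\mathbf A_i/K$ and its derivative are $O(\epsilon/K)$. Summation by parts against (10) gives
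$$\sum_{0<t_\beta\le t}\boldsymbol\Delta_\beta=\int_0^t\mathbf F_{ij}\,ds+O(\epsilon^3+\epsilon/K),\qquad \mathbf F_{ij}=-\tfrac12\alpha\,\nu_i^2\mathbf A_i .\tag{12}$$

We now expand the two factors of this force. Taylor expansion of $\mathbf z_j$ gives
$$\mathbf m_\pm=\mathbf n\big(1-\tfrac12\epsilon^2|\mathbf v_j^\perp|^2\big)\pm\epsilon\mathbf v_j^\perp+\tfrac12\epsilon^2r\,\mathbf a_j^\perp+O(\epsilon^3),$$
and hence
$$\tfrac12\mathbf A_i=\mathbf n\Big[1+\epsilon^2\big(u_i^2+\mathbf v_i^\perp\!\cdot\mathbf v_j^\perp-\tfrac12|\mathbf v_j^\perp|^2\big)\Big]+\epsilon^2\big(u_i\mathbf v_j^\perp+\tfrac r2\mathbf a_j^\perp\big)+O(\epsilon^3).$$
For the other factor, $r^2\nu_i^2=1+\epsilon^2[-2S+r\frac d{dt}(\mathbf n\cdot\mathbf V)]+O(\epsilon^4)$. We insert the identities
$$\dot r=u_j-u_i,\qquad r\,\mathbf n\cdot\ddot{\mathbf R}=r\ddot r-|\mathbf v_j^\perp-\mathbf v_i^\perp|^2,\qquad r^3\frac{d^2}{dt^2}\frac1r=2\dot r^2-r\ddot r,$$
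$$r\frac d{dt}(\mathbf n\cdot\mathbf V)=\tfrac12\big(|\mathbf v_j^\perp|^2-|\mathbf v_i^\perp|^2\big)+r\,\mathbf n\cdot\mathbf a_j-\tfrac r2\,\mathbf n\cdot\ddot{\mathbf R},$$
and obtain
$$r^2\nu_i^2=1+\epsilon^2\Big[|\mathbf v_j^\perp|^2-2\mathbf v_i^\perp\!\cdot\mathbf v_j^\perp-u_i^2-u_j^2+r\,\mathbf n\cdot\mathbf a_j+\tfrac13(\dot r^2-2r\ddot r)\Big]+O(\epsilon^4).$$
The product is
$$\mathbf F_{ij}=\mathbf F^{D}_{ij}-\frac{\epsilon^2\alpha}{3r^2}(\dot r^2-2r\ddot r)\,\mathbf n+O(\epsilon^3),\tag{13}$$
$$\mathbf F^D_{ij}=-\frac\alpha{r^2}\Big\{\mathbf n+\epsilon^2\Big[\big(\tfrac12|\mathbf v_j^\perp|^2-u_j^2-\mathbf v_i^\perp\!\cdot\mathbf v_j^\perp+r\,\mathbf n\cdot\mathbf a_j\big)\mathbf n+u_i\mathbf v_j^\perp+\tfrac r2\mathbf a_j^\perp\Big]\Big\}.$$

For $\alpha=q_iq_j$, the force $\mathbf F^D_{ij}$ is, to this order, the Lorentz force $q_i(\mathbf E+\epsilon\,\mathbf v_i\times\mathbf B)$ of the fields
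$$\mathbf E=-\frac{q_j\mathbf n}{r^2}\Big[1+\frac{\epsilon^2}2(|\mathbf v_j|^2-3u_j^2)\Big]-\frac{\epsilon^2q_j}{2r}\big[\mathbf a_j+(\mathbf n\cdot\mathbf a_j)\mathbf n\big],\qquad \mathbf B=\epsilon\,\mathbf v_j\times\mathbf E .$$
These are the standard fields of a slowly moving charge, and this is the force given by Darwin's Lagrangian (Phil. Mag. 39, 537; Landau and Lifshitz, *The Classical Theory of Fields*, §65). The remaining term of (13) is the Euler–Lagrange force of $\epsilon^2\alpha\dot r^2/3r$.

## V. The Darwin Lagrangian and the Ampère law

The calculation above points to the Lagrangian
$$\mathcal L=\sum_i\Big(\frac{m_i|\mathbf v_i|^2}2+\frac{m_i|\mathbf v_i|^4}{8c^2}\Big)-\sum_{i<j}\frac{\alpha_{ij}}{r_{ij}}\Big[1-\frac{\mathbf v_i\cdot\mathbf v_j+(\mathbf n_{ij}\cdot\mathbf v_i)(\mathbf n_{ij}\cdot\mathbf v_j)}{2c^2}-\frac{\dot r_{ij}^2}{3c^2}\Big].\tag{14}$$
We now prove that the freely recoiling bodies follow it.

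Let $\mathbf x$ be a solution of (3) that is collision-free on a compact interval $[0,T]$. Let $\mathbf z$ solve the Euler–Lagrange equations of (14) with the same initial positions and velocities. These equations are a regular perturbation of (3). Thus, for large $c$, $\mathbf z$ exists on a neighbourhood of $[0,T]$ and equals $\mathbf x+O(\epsilon^2)$, together with its derivatives.

As initial data take the past and the initial momenta of $\mathbf z$, and the emission events and energies of the evenly spaced reference legs in flight at $t=0$. These data satisfy the hypotheses of Theorem 1, so slow histories exist.

**Theorem 2.** *Fix $T_1<T$. For all large $c$ and every $K$, every slow history on $[0,T)$ with these data satisfies*
$$|\mathbf X_i-\mathbf z_i|+|\dot{\mathbf X}_i-\dot{\mathbf z}_i|\le C\Big(\frac1{c^3}+\frac1{cK}\Big)\qquad(0\le t\le T_1).\tag{15}$$

*Proof.* Put
$$\xi=\epsilon/K,\qquad \eta(t)=\sup_{0\le s\le t}\max_i|\dot{\mathbf X}_i-\dot{\mathbf z}_i|,\qquad D(t)=\int_0^t\eta\,ds .$$
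By Theorem 1, $\eta$ and $D$ are $O(\epsilon)$. We compare each true zigzag with its reference zigzag, whose quantities carry a bar. All times below are at most $T-C\epsilon$.

Subtracting the two light-cone conditions gives
$$|t_{k+1}-\bar t_{k+1}|\le(1+C\epsilon)|t_k-\bar t_k|+C\epsilon D(t_{k+1}).$$
Since $t_0=\bar t_0$ and $k=O(c)$, it follows that
$$|t_k-\bar t_k|\le CD(t_k),\qquad |\mathbf e_k-\bar{\mathbf e}_k|\le CD(t_{k+1}).\tag{16}$$

Two quanta of one pair that bounce at the same event share their earlier legs, and hence their reference zigzag. At most two can do so, because the starting phases span less than $2$ and a round trip adds $2+O(\epsilon^3)$. So at most $2(N-1)$ quanta bounce at any vertex, and their total kick is $O(\xi)$. Consequently
$$|\mathbf W_k-\bar{\mathbf W}_k|\le C(\xi+\eta(t_k)).$$
By (2), $\ln(E_k/\bar E_k)$ changes by at most $C\epsilon(\xi+\eta(t_{k+1}))$ at the $k$-th bounce. The function $\eta$ is nondecreasing and each leg lasts at least $\epsilon/C$. Summation therefore gives
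$$|\ln(E_k/\bar E_k)|\le C(\xi+D(t_{k+2})),\qquad |\boldsymbol\Delta_k-\bar{\boldsymbol\Delta}_k|\le C\xi\,(\xi+D(t_{k+2})).$$
There are $O(1/\xi)$ bounces in all. Up to time $t$, these differences add up to at most $C(\xi+D(t+C\epsilon))$.

A bounce may also fall before $t$ in one system and after $t$ in the other. By (16), this requires $|\bar t_k-t|\le CD(t+C\epsilon)$. By (10), the kicks of such bounces total at most $C(D(t+C\epsilon)+\xi+\epsilon^3)$.

Finally, (12), (13) and the equations of motion of $\mathbf z$ show that the reference kicks add up to the change in the relativistic momentum of $\mathbf z_i$, with error $O(\epsilon^3+\xi)$. Velocity is a Lipschitz function of momentum, so
$$\eta(t)\le C\big[\xi+\epsilon^3+D(t)+\epsilon\,\eta(t+C\epsilon)\big].$$
The last term comes from the aiming. It is nondecreasing in $t$, so Gronwall's inequality gives
$$\eta(t)\le C\big[\xi+\epsilon^3+\epsilon\,\eta(t+C\epsilon)\big].$$
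Starting from $\eta=O(\epsilon)$, one application gives $\eta=O(\xi+\epsilon^2)$ and a second gives $\eta=O(\xi+\epsilon^3)$. Each shortens the time interval by only $O(\epsilon)$. This proves (15). ∎

The term $1/cK$ is the size of a single kick and cannot be removed in general. The estimate resolves the terms of order $1/c^2$ as soon as $K\gg c$ in the chosen units.

For charges guided along smooth paths, as in a wire, the mean force needs neither many quanta nor even spacing. Take $K=1$ with any starting phase, and weight the kicks (11) with a smooth function of time of compact support. Moving the bounce times onto their exact phase lattice changes the sum by $O(\epsilon^3)$. The result is a trapezoidal sum with step $O(\epsilon)$, which equals the weighted integral of $\mathbf F_{ij}$ up to $O(\epsilon^3)$ by the Euler–Maclaurin formula. Since $\mathbf F_{ij}$ is linear in $\alpha$, any mixture of such quanta also gives (13).

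Consider then two thin closed wires, neutral at every point, carrying steady currents $I$ and $I'$. Sum the pair terms of (14) over one charge in each wire. By neutrality, only the terms that contain both velocities survive. They give
$$\frac{II'}{c^2}\oint\!\!\oint\frac1r\Big[\tfrac12\,d\mathbf l\cdot d\mathbf l'+\big(\tfrac12-\tfrac23\big)(\mathbf n\cdot d\mathbf l)(\mathbf n\cdot d\mathbf l')\Big].$$
The difference $[(\mathbf n\cdot d\mathbf l)(\mathbf n\cdot d\mathbf l')-d\mathbf l\cdot d\mathbf l']/r$ is the mixed derivative of $r$ along the two wires, so it integrates to zero. The interaction is therefore
$$\mathcal L_{\rm wires}=\frac13\,\frac{II'}{c^2}\oint\!\!\oint\frac{d\mathbf l\cdot d\mathbf l'}{r}.\tag{17}$$
Darwin's terms alone give Neumann's formula, which is (17) without the factor $1/3$. The mutual inductance and the force between the wires are thus one third of their electrodynamic values.

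In summary, elastic exchange of real massless quanta yields the Coulomb law for any number of moving bodies, with exact conservation laws. The model has its costs: attraction uses negative energies, the quanta must be aimed, and the couplings are set by the initial data. We have also not proved that the history is unique, only that all slow histories obey the same estimates. At order $1/c^2$ the exchange reproduces every Darwin term and adds one central force, of the kind found in Weber's electrodynamics. Once the couplings are fitted to electrostatics, that force is fixed, and (17) contradicts the measured force between currents. A particle picture of electrodynamics therefore needs something beyond these rules, such as spin or inelastic absorption.
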